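\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\let\eps=\varepsilon
\def\svec{\boldsymbol{s}}
\def\tvec{\boldsymbol{t}}
\def\uvec{\boldsymbol{u}}
\def\vvec{\boldsymbol{v}}
\def\evec{\boldsymbol{e}}
\def\tauvec{\boldsymbol{\tau}}
\def\one{\boldsymbol{1}}
\def\F{\mathcal{F}}
\def\U{\mathcal{U}}
\def\OO{\widetilde{O}}
\def\E{\operatorname{\mathbb{E}}}
\def\Prob{\operatorname{Prob}}
\def\abs#1{\lvert#1\rvert}
\def\ip#1#2{\langle #1,#2\rangle}

\title{Counting dense 0-1 matrices with specified line sums\\
       by resampling two rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For vectors $\svec$ and $\tvec$ of non-negative integers with a common sum,
let $B(\svec,\tvec)$ count the 0-1 matrices with row sums $\svec$ and column
sums~$\tvec$. Canfield, Greenhill and McKay (2008) found the asymptotic value
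of $B(\svec,\tvec)$ for dense, roughly square matrices whose line sums are
not far from constant. They did so by estimating a complex integral in many
dimensions. We give a short elementary proof of their theorem. Moving one
unit from one row sum to another changes $B(\svec,\tvec)$ by a factor that
is governed by the first two moments of the overlap of the two rows, and
these moments can be found by resampling two rows at a time. Hoeffding's
inequality is the only outside result that we need. The original error term
is retained, and one of the original hypotheses is removed.
\end{abstract}

\section{Introduction}\label{s:intro}

Take two vectors $\svec=(s_1,\ldots,s_m)$ and $\tvec=(t_1,\ldots,t_n)$ of
non-negative integers with the same sum. We write $B(\svec,\tvec)$ for the
number of $m\times n$ matrices of zeros and ones that have row sums $\svec$
and column sums~$\tvec$. Such matrices encode the labelled bipartite graphs
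with degrees $\svec$ on one side and $\tvec$ on the other. The mean row sum
is denoted by~$s$, the mean column sum by~$t$, and the proportion of ones by
$\lambda=s/n=t/m$. We assume that $0<\lambda<1$.

A single asymptotic formula describes $B(\svec,\tvec)$ over a wide range of
densities. Greenhill, McKay and Wang~\cite{GMW} obtained it for sparse
matrices. For dense matrices it is due to Canfield and McKay~\cite{CM} when
$\svec$ and $\tvec$ are constant, and to Canfield, Greenhill and
McKay~\cite{CGM} when they vary moderately. The proof in~\cite{CGM} starts
from a Cauchy integral and has three substantial parts: finding a saddle
point, evaluating the integral near it, and bounding the integral elsewhere.
Barvinok and Hartigan~\cite{BH} extended this method to far more irregular
line sums, and Isaev and McKay~\cite{IM} made the second part systematic
with a theory of complex martingales. Liebenau and Wormald~\cite{LW1,LW2}
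avoid integrals altogether. They estimate ratios of counts for neighbouring
degree sequences by approximating the fixed point of a system of recurrences,
which also involves the probabilities of edges and of two-edge paths. Their
theorem on bipartite graphs requires $\lambda$ to be less than a sufficiently
small constant.

Our purpose is to prove the theorem of~\cite{CGM} by a direct probabilistic
argument. It needs no integral, no fixed point and no expansion of
factorials, and it treats all the permitted densities alike. The statement
is as follows.

\begin{thm}\label{main}
Fix a constant $b$ with $0<b<\frac12$, and let $\eps>0$ be a constant that is
sufficiently small in terms of~$b$. With $\svec=\svec(m,n)$ and
$\tvec=\tvec(m,n)$ as above, put
\[
 A=\tfrac12\lambda(1-\lambda),\qquad
 R=\sum_{j=1}^m(s_j-s)^2,\qquad C=\sum_{k=1}^n(t_k-t)^2 .
\]
Let $m,n\to\infty$ in such a way that $n=o(A^2m^{1+\eps})$,
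$m=o(A^2n^{1+\eps})$,
\[
 \max_j\,\abs{s_j-s}=O(n^{1/2+\eps})\quad\text{and}\quad
 \max_k\,\abs{t_k-t}=O(m^{1/2+\eps}).
\]
Then
\begin{align*}
 B(\svec,\tvec)&=\binom{mn}{\lambda mn}^{\!-1}
 \prod_{j=1}^m\binom{n}{s_j}\prod_{k=1}^n\binom{m}{t_k}\\
 &\qquad\times
 \exp\biggl(-\frac12\Bigl(1-\frac{R}{2Amn}\Bigr)
   \Bigl(1-\frac{C}{2Amn}\Bigr)+O(n^{-b})\biggr).
\end{align*}
\end{thm}

\begin{proof}
We describe the steps here and carry them out in the remaining sections. The
column sums stay fixed while the row sums vary. In Section~\ref{s:exact}, the
effect of moving one unit between two row sums is written exactly as an
expectation involving the overlap of two rows of a random matrix.
Section~\ref{s:resample} gives some concentration estimates, from which
Section~\ref{s:moments} derives the first two moments of the overlap. In
Section~\ref{s:ratio} we evaluate the expectation and chain the moves
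together. The outcome, Theorem~\ref{shape}, is the required formula up to a
factor $e^\kappa$ that does not depend on the row sums.
Theorem~\ref{constant} in Section~\ref{s:constant} shows that $\kappa$ is
negligible. By the definitions \eqref{pq} and~\eqref{gdef}, those two theorems
with $\uvec=\svec$ give the stated formula with error $O(n^{-1/2+c\eps})$
for an absolute constant~$c$. This is $O(n^{-b})$ once $c\eps\le\frac12-b$.
\end{proof}

In~\cite[Theorem~1]{CGM} it is also assumed that
\[
 \frac{(1-2\lambda)^2}{8A}\Bigl(1+\frac{5m}{6n}+\frac{5n}{6m}\Bigr)\le a\log n
\]
for a constant $a>0$ with $a+b<\frac12$. That condition controls the
oscillation of the integrand and has no counterpart here, so
Theorem~\ref{main} contains the original theorem. The additional range
overlaps with that of~\cite{LW2}. We do not attempt the more irregular line
sums of~\cite{BH,IM}.

Several ingredients come from earlier work. The closest is that of Liebenau
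and Wormald~\cite{LW1,LW2}, from whom we take the plan of chaining ratios and
then using total probability to find the constant. Lemma~\ref{exact} is a
standard degree-switching count; a version for graphs appears, for example,
in~\cite{IMMPTZ}. Resampling two rows is the basic move of the samplers of
Verhelst~\cite{Verhelst} and Strona et al.~\cite{Strona}. It is closely
related to Cook's shuffling coupling~\cite{CookSing}, and Fu, Qin and
Wang~\cite{FQW} use it to analyse the swap chain. Concentration of overlaps in
the regular case was proved without enumeration by Cook~\cite{CookDisc}, using
Chatterjee's form of the method of exchangeable pairs~\cite{Chatterjee}, and
our second-moment calculation is typical of that method. The two-sided use of
Jensen's inequality in Section~\ref{s:constant} is the Gibbs--Bogoliubov
argument from statistical mechanics. What we add is the observation that two
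moments of one overlap determine the ratios, and that resampling yields these
moments directly and with enough precision.

\medskip

The following conventions apply throughout. We write $\OO(f)$ for
$O(fn^{c\eps})$, where $c$ is an absolute constant that may change from one
use to the next, and we take $\eps$ small and $n$ large. The hypotheses of
Theorem~\ref{main} give $n^{1-\eps}\le m\le n^{1+\eps}$ and
$A^4\ge(mn)^{-\eps}$, so $A\ge n^{-\eps}$. Hence $m/n$, $n/m$ and $1/A$ are
all $\OO(1)$, and so is
\[
 \gamma=1-\frac{C}{2Amn}.
\]
The row sums will range over the set
\[
 \U=\Bigl\{\uvec\in\mathbb{Z}^m \Bigm| \sum_{j=1}^m u_j=\lambda mn,\
   \max_j\,\abs{u_j-s}\le n^{1/2+2\eps}\Bigr\},
\]
which contains $\svec$. Since $\lambda,1-\lambda\ge n^{-\eps}$, we have
$0<t_k<m$ for all~$k$, and $0<u_j<n$ for all $j$ when $\uvec\in\U$. We put
$R(\uvec)=\sum_j(u_j-s)^2$, which is $\OO(n^2)$ on~$\U$.

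An estimate holds \emph{with overwhelming probability} (w.o.p.)\ if it fails
with probability $O(n^{-K})$ for every constant~$K$. All our bounds, including
these failure probabilities, are uniform over $\uvec\in\U$ and over the
indices and vectors involved. Thus polynomially many such estimates hold
simultaneously w.o.p. Every random variable that we average is bounded by a
fixed power of~$n$, so estimates that hold w.o.p.\ may be used inside
expectations.

\section{Expressing a ratio of counts as an expectation}\label{s:exact}

In this section and the next two, $\uvec\in\U$ is a vector with
$B(\uvec,\tvec)>0$, and $X$ is chosen uniformly from the matrices counted by
$B(\uvec,\tvec)$. The rows of $X$ are $X_1,\ldots,X_m$, and $\evec_j$ is the
$j$-th unit vector.

\begin{lemma}\label{exact}
Suppose that $i\ne j$ and $u_i\le u_j$. Put $\uvec'=\uvec-\evec_i+\evec_j$ and
$\delta=u_j-u_i+1$, and let $N$ be the number of columns in which $X$ has a
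zero in row $i$ and a one in row~$j$. Then
\[
 \frac{B(\uvec',\tvec)}{B(\uvec,\tvec)}=1-\delta\,\E\frac1{N+1}.
\]
\end{lemma}

\begin{proof}
Count both kinds of matrices by first choosing the rows other than $i$
and~$j$, so that the amount still needed in each column is 0, 1 or~2. The
available choices are the same for $\uvec$ and~$\uvec'$. Fix one, and suppose
that $d_1$ columns need 1 and $d_2$ columns need~2. Then $d_1+2d_2=u_i+u_j$,
so $u_j-d_2\ge0$. Every completion with row sums $\uvec$ has $N=u_j-d_2$, and
there are $\binom{d_1}{N}$ of them. Since $d_1-N=u_i-d_2=N+1-\delta$, the
number of completions with row sums $\uvec'$ is
\[
 \binom{d_1}{N+1}=\binom{d_1}{N}\Bigl(1-\frac{\delta}{N+1}\Bigr),
\]
where both sides vanish if $N>d_1$. Now sum over the choices and divide by
$B(\uvec,\tvec)$.
\end{proof}

\section{Resampling two rows}\label{s:resample}

For $i\ne j$, let $\F_{ij}$ be the list of all the rows of $X$ except $X_i$
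and~$X_j$. As the column sums are fixed, $\F_{ij}$ determines $X_i+X_j$, and
hence also the set $D_{ij}$ of columns in which $X_i$ and $X_j$ differ. Because
$X$ is uniform, we have the following description.
\begin{quote}
$(*)$ Given $\F_{ij}$, the restriction of $X_i-X_j$ to $D_{ij}$ is uniformly
distributed over the $\pm1$ vectors with sum $u_i-u_j$.
\end{quote}
We will combine this with an inequality of
Hoeffding~\cite[Theorems 2 and~4]{Hoeffding}.

\begin{lemma}\label{hoeffding}
Let $T$ be the sum of at most $n$ random variables with values in $[-1,1]$,
which either are independent or form a uniform sample without replacement
from a fixed list. Then
$\Prob\bigl(\abs{T-\E T}\ge x\bigr)\le2e^{-x^2/(2n)}$ for $x>0$. In
particular, $\abs{T-\E T}\le n^{1/2+\eps}$ w.o.p.
\end{lemma}

Let $\one$ be the all-ones vector of length~$n$, and define
\[
 Y_j=X_j-\frac{u_j}{n}\,\one,\qquad \tauvec=\tvec-t\one .
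\]
The entries $Y_{jk}$ of $Y_j$ lie in $[-1,1]$ and sum to zero, and
$\sum_jY_j=\tauvec$. For a set $J\subseteq\{1,\ldots,m\}$ of bounded size, a
\emph{$J$-vector} is a random vector $\vvec\in[-1,1]^n$ that is a function of
the rows $X_\ell$ with $\ell\in J$. Two formulas for such a vector will be
used repeatedly.

First, suppose that $i\notin J$. In the identity
$mY_i=\tauvec+\sum_j(Y_i-Y_j)$, the terms with $j\in J$ have bounded entries
and are bounded in number. Therefore
\begin{equation}\label{average}
 m\ip{Y_i}{\vvec}=\ip{\tauvec}{\vvec}
   +\sum_{j\notin J\cup\{i\}}\ip{Y_i-Y_j}{\vvec}+O(n).
\end{equation}
Second, suppose that $i,j\notin J$ are distinct. Then $\F_{ij}$ determines
$\vvec$, so $(*)$ gives
\begin{equation}\label{condmean}
 \E\bigl(\ip{Y_i-Y_j}{\vvec}\bigm|\F_{ij}\bigr)
 =(u_i-u_j)\biggl(\frac1{\abs{D_{ij}}}\sum_{k\in D_{ij}}v_k
    -\frac1n\sum_{k=1}^nv_k\biggr).
\end{equation}
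If $D_{ij}$ is empty, then $u_i=u_j$ and the right side is read as zero.

\begin{lemma}\label{conc}
Let $\vvec$ be a $J$-vector and let $i,j\notin J$ be distinct. Then, w.o.p.,
\begin{itemize}
\item[\rm(a)] $\ip{Y_i}{\vvec}=\OO(n^{1/2})$;
\item[\rm(b)] $\sum_{k\in D_{ij}}v_k=4A\sum_{k=1}^nv_k+\OO(n^{1/2})$, and in
  particular $\abs{D_{ij}}=4An+\OO(n^{1/2})$;
\item[\rm(c)] $\E\bigl(\ip{Y_i-Y_j}{\vvec}\bigm|\F_{ij}\bigr)=\OO(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Take any $j\notin J\cup\{i\}$ and condition on $\F_{ij}$. By $(*)$, the
variable $\ip{Y_i-Y_j}{\vvec}$ is a constant plus twice the sum of $v_k$ over
a uniformly random subset of $D_{ij}$ of fixed size. By
Lemma~\ref{hoeffding}, it is w.o.p.\ within $2n^{1/2+\eps}$ of its conditional
mean. By~\eqref{condmean}, that mean is always at most
$2\abs{u_i-u_j}=\OO(n^{1/2})$ in absolute value. So w.o.p.\ every term of the
sum in~\eqref{average} is $\OO(n^{1/2})$. As
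$\ip{\tauvec}{\vvec}=\OO(n^{3/2})$, part~(a) follows on dividing by~$m$.

Since $u_i/n=\lambda+\OO(n^{-1/2})$, part~(a) says that w.o.p.\
$\ip{X_i}{\vvec}=\lambda\sum_kv_k+\OO(n^{1/2})$. Apply this to row $i$ and the
$(J\cup\{j\})$-vector with entries $(1-X_{jk})v_k$, and then to row $j$ and
the vector~$\vvec$. We obtain, w.o.p.,
\begin{align*}
 \sum_kX_{ik}(1-X_{jk})v_k&=\lambda\sum_k(1-X_{jk})v_k+\OO(n^{1/2})\\
 &=\lambda(1-\lambda)\sum_kv_k+\OO(n^{1/2}).
\end{align*}
Adding the same estimate with $i$ and $j$ exchanged proves~(b), the size of
$D_{ij}$ being the case $\vvec=\one$.

By (b), the two averages in~\eqref{condmean} differ by $\OO(n^{-1/2})$ w.o.p.
Since $u_i-u_j=\OO(n^{1/2})$, this proves~(c).
\end{proof}

We can also apply Lemma~\ref{conc} to $\tauvec$, after rescaling it. Its
entries are $\OO(n^{1/2})$ and sum to zero, so w.o.p.
\begin{equation}\label{taubounds}
 \ip{Y_i}{\tauvec}=\OO(n)\qquad\text{and}\qquad
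 \sum_{k\in D_{ij}}\tau_k=\OO(n).
\end{equation}

\section{Estimating the moments of the overlap}\label{s:moments}

The overlap of rows $i$ and $j$ is $\ip{X_i}{X_j}$, the number of columns in
which both have a one. We work with its centred version
\[
 Z_{ij}=\ip{Y_i}{Y_j}=\ip{X_i}{X_j}-\frac{u_iu_j}{n}.
\]
By Lemma~\ref{conc}(a), $Z_{ij}=\OO(n^{1/2})$ w.o.p.\ for $i\ne j$. This
section is devoted to the following more precise information.

\begin{thm}\label{moments}
For $i\ne j$,
\[
 \E Z_{ij}=-\frac{2An\gamma}{m}+\OO(n^{-1/2})
 \qquad\text{and}\qquad
 \E Z_{ij}^2=4A^2n+\OO(n^{1/2}).
\]
\end{thm}

Both estimates come from comparing row $j$ with a third row. For distinct
$i,j,\ell$, write $D=D_{j\ell}$ and
\[
 \Delta_\ell=Z_{ij}-Z_{i\ell}=\ip{Y_j-Y_\ell}{Y_i}=\ip{X_j-X_\ell}{Y_i},
 \qquad S=\sum_{k\in D}Y_{ik}.
\]
Lemma~\ref{conc}(b) shows that, w.o.p.,
\begin{equation}\label{DS}
 \abs{D}=4An+\OO(n^{1/2})\qquad\text{and}\qquad S=\OO(n^{1/2}).
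\end{equation}

\subsection{The first moment}

By \eqref{condmean} and~\eqref{DS}, w.o.p.
\begin{equation}\label{meanDelta}
 \E(\Delta_\ell\mid\F_{j\ell})=(u_j-u_\ell)\frac{S}{\abs{D}}
  =(u_j-u_\ell)\frac{S}{4An}+\OO(n^{-1/2}).
\end{equation}
The mean of $S$ is much smaller than the bound in~\eqref{DS}. To see this,
let $\vvec$ be the indicator vector of~$D$. It is a $\{j,\ell\}$-vector and
$S=\ip{Y_i}{\vvec}$. Take expectations in~\eqref{average}. The first term on
the right contributes $\OO(n)$ by~\eqref{taubounds}, and each term of the sum
contributes $\OO(1)$ by Lemma~\ref{conc}(c). Hence $\E S=\OO(1)$, and
\eqref{meanDelta} gives
\[
 \E Z_{ij}-\E Z_{i\ell}=\OO(n^{-1/2}).
\]

Now $Z_{ij}=Z_{ji}$, and any pair of rows can be turned into any other by
replacing one member at a time, at most twice. So $\E Z_{ij}$ is within
$\OO(n^{-1/2})$ of its average over all ordered pairs of distinct rows. That
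average is known exactly, because
\begin{align*}
 \sum_{i\ne j}Z_{ij}&=\ip{\tauvec}{\tauvec}-\sum_i\ip{Y_i}{Y_i}
  =C-\sum_iu_i\Bigl(1-\frac{u_i}n\Bigr)\\
 &=C-2Amn+\frac{R(\uvec)}n=-2Amn\gamma+\OO(n).
\end{align*}
Dividing by $m(m-1)$ proves the first estimate of Theorem~\ref{moments}.

\subsection{The second moment}

Apply \eqref{average} to row $j$ and the $\{i\}$-vector $Y_i$. Together with
\eqref{taubounds}, it gives $mZ_{ij}=\sum_{\ell\ne i,j}\Delta_\ell+\OO(n)$
w.o.p. Multiplying by $Z_{ij}$ and taking expectations, we find that
\begin{equation}\label{second}
 m\E Z_{ij}^2=\sum_{\ell\ne i,j}\E(Z_{ij}\Delta_\ell)+\OO(n^{3/2}).
\end{equation}
Next write $2Z_{ij}\Delta_\ell=\Delta_\ell^2+(Z_{ij}+Z_{i\ell})\Delta_\ell$.
The factor $Z_{ij}+Z_{i\ell}=\ip{Y_i}{Y_j+Y_\ell}$ is determined by
$\F_{j\ell}$ and is $\OO(n^{1/2})$ w.o.p. Also
$\E(\Delta_\ell\mid\F_{j\ell})=\OO(1)$ w.o.p., by Lemma~\ref{conc}(c).
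Therefore
\begin{equation}\label{half}
 \E(Z_{ij}\Delta_\ell)=\tfrac12\E\Delta_\ell^2+\OO(n^{1/2}).
\end{equation}

It remains to compute $\E\Delta_\ell^2$. We have
$\Delta_\ell=\sum_{k\in D}\sigma_kY_{ik}$, where
$\sigma_k=X_{jk}-X_{\ell k}=\pm1$. Given $\F_{j\ell}$, these signs are
exchangeable and have sum $u_j-u_\ell$, by~$(*)$. Squaring that sum shows that
the product of any two distinct signs has conditional mean
\[
 \rho=\frac{(u_j-u_\ell)^2-\abs{D}}{\abs{D}\,(\abs{D}-1)},
\]
which is $\OO(n^{-1})$ w.o.p.\ by~\eqref{DS}. Using \eqref{DS} again, and
Lemma~\ref{conc}(b) with $v_k=Y_{ik}^2$, we have w.o.p.
\begin{align*}
 \E(\Delta_\ell^2\mid\F_{j\ell})&=(1-\rho)\sum_{k\in D}Y_{ik}^2+\rho S^2\\
 &=4Au_i\Bigl(1-\frac{u_i}{n}\Bigr)+\OO(n^{1/2})=8A^2n+\OO(n^{1/2}).
\end{align*}
Substituting this into \eqref{half} and then~\eqref{second} completes the
proof of Theorem~\ref{moments}.\qed

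\section{Evaluating and chaining the ratios}\label{s:ratio}

For non-negative integer vectors $\uvec$ with sum $\lambda mn$, define
\begin{equation}\label{pq}
 p(\uvec)=B(\uvec,\tvec)\prod_{k=1}^n\binom{m}{t_k}^{\!-1},\qquad
 q(\uvec)=\binom{mn}{\lambda mn}^{\!-1}\prod_{j=1}^m\binom{n}{u_j},
\end{equation}
and
\begin{equation}\label{gdef}
 g(\uvec)=-\frac\gamma2\Bigl(1-\frac{R(\uvec)}{2Amn}\Bigr).
\end{equation}
Here we determine $p/q$ on $\U$ up to a constant factor.

\begin{thm}\label{shape}
The function $p$ is positive on $\U$, and there is a number $\kappa$,
independent of~$\uvec$, such that for all $\uvec\in\U$,
\[
 \log\frac{p(\uvec)}{q(\uvec)}=\kappa+g(\uvec)+\OO(n^{-1/2}).
\]
\end{thm}

Write $h=\log(p/q)-g$ wherever $p$ is positive. We first show that a single
move hardly changes~$h$.

\begin{lemma}\label{step}
Let $\uvec\in\U$ have $p(\uvec)>0$, and let $i$, $j$, $\uvec'$ and $\delta$ be
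as in Lemma~\ref{exact}. Then $p(\uvec')>0$, $R(\uvec')-R(\uvec)=2\delta$, and
\[
 h(\uvec')-h(\uvec)=\OO(\delta n^{-5/2}).
\]
\end{lemma}

\begin{proof}
Direct calculation gives $R(\uvec')-R(\uvec)=2\delta$ and
\begin{equation}\label{qratio}
 \frac{q(\uvec')}{q(\uvec)}=\frac{u_i(n-u_j)}{(u_j+1)(n-u_i+1)}
 =1-\frac{\delta}{M},
\end{equation}
where $M=(u_j+1)(n-u_i+1)/(n+1)$. In view of Lemma~\ref{exact}, we must
compare $1/(N+1)$ with~$1/M$.

Put $\mu=u_j(n-u_i)/n$, so that $N=u_j-\ip{X_i}{X_j}=\mu-Z_{ij}$. Since
$\mu=2An+\OO(n^{1/2})$ and $\delta=\OO(n^{1/2})$,
\[
 M=\mu+1-\frac{\mu+1-\delta}{n+1}=\mu+1-2A+\OO(n^{-1/2}).
\]
In particular $M=2An+\OO(n^{1/2})$, and the difference $W=M-(N+1)$ satisfies
\[
 W=Z_{ij}-2A+\OO(n^{-1/2}).
\]
Now use the identity
\[
 \frac1{N+1}=\frac1M+\frac1{M^2}\Bigl(W+\frac{W^2}{M}\Bigr)
   +\frac{W^3}{M^3(M-W)}.
\]
The last term is $\OO(n^{-5/2})$ w.o.p., because $W=\OO(n^{1/2})$ w.o.p. By
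Theorem~\ref{moments},
\[
 \E\Bigl(W+\frac{W^2}{M}\Bigr)
 =-\frac{2An\gamma}{m}-2A+\frac{4A^2n}{2An}+\OO(n^{-1/2})
 =-\frac{2An\gamma}{m}+\OO(n^{-1/2}).
\]
Consequently
\[
 \E\frac1{N+1}=\frac1M-\frac{\gamma}{2Amn}+\OO(n^{-5/2}).
\]
As $\delta/M=\OO(n^{-1/2})$ and $\gamma/(2Amn)=\OO(n^{-2})$,
Lemma~\ref{exact} yields
\begin{align*}
 \frac{p(\uvec')}{p(\uvec)}
 &=1-\frac\delta M+\frac{\delta\gamma}{2Amn}+\OO(\delta n^{-5/2})\\
 &=\Bigl(1-\frac\delta M\Bigr)
   \exp\Bigl(\frac{\delta\gamma}{2Amn}+\OO(\delta n^{-5/2})\Bigr),
\end{align*}
which is positive. The lemma follows from~\eqref{qratio} and the equation
$g(\uvec')-g(\uvec)=\delta\gamma/(2Amn)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{shape}]
Call a vector in $\U$ \emph{level} if its entries differ by at most~1. We can
construct a matrix with column sums $\tvec$ and level row sums by placing the
ones column by column, cycling through the rows and starting each column at
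the row after the last one used. No position is used twice, since $t_k\le m$.
The level vectors are permutations of one another, so $p$ is positive on all
of them and $h$ takes a common value on them. Let $\kappa$ be this value.

If a vector in $\U$ is not level, subtract 1 from a largest entry and add 1
to a smallest entry. The new vector lies in~$\U$, and it has a smaller value
of $R(\cdot)$. The entry that was reduced is still at least as large as the
entry that was increased, so the reverse move is of the kind treated in
Lemma~\ref{step}. By repeating this, we see that every $\uvec\in\U$ can be
reached from a level vector by such moves without leaving~$\U$. The lemma
shows that $p$ stays positive along the way. The values of $2\delta$ for these
moves are positive and add up to at most $R(\uvec)$. Hence
\[
 h(\uvec)-\kappa=\OO\bigl(R(\uvec)\,n^{-5/2}\bigr)=\OO(n^{-1/2}).\qedhere
\]
\end{proof}

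\section{Determining the constant}\label{s:constant}

We finish by using the fact that $p$ and $q$ are probability distributions.

\begin{thm}\label{constant}
The number $\kappa$ in Theorem~\ref{shape} is $\OO(n^{-1/2})$.
\end{thm}

\begin{proof}
By~\eqref{pq}, $p$ is the distribution of the row sums of a matrix whose
columns are independent, the $k$-th being a uniformly random 0-1 vector with
$t_k$ ones. Under~$p$, each row sum is therefore a sum of independent
Bernoulli variables with means $t_1/m,\ldots,t_n/m$. Similarly, $q$ is the
distribution of the row sums of a uniformly random 0-1 matrix with
$\lambda mn$ ones. Under~$q$, each row sum is the sum of $n$ of the $mn$
entries, sampled without replacement. In both cases each row sum has mean~$s$,
so Lemma~\ref{hoeffding} shows that $\uvec\in\U$ w.o.p.

Adding the variances of the $m$ row sums gives
\[
 \E_pR(\uvec)=m\sum_{k=1}^n\frac{t_k}m\Bigl(1-\frac{t_k}m\Bigr)=2Amn-\frac Cm,
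 \qquad
 \E_qR(\uvec)=2Amn\,\frac{mn-n}{mn-1}.
\]
Both values are $2Amn\bigl(1+\OO(n^{-1})\bigr)$, so $\E_pg$ and $\E_qg$ are
$\OO(n^{-1})$.

Let $\bar p$ and $\bar q$ be the distributions $p$ and $q$ conditioned
on~$\U$. Since $\U$ has overwhelming probability under both, we still have
$\E_{\bar p}g=\OO(n^{-1})$ and $\E_{\bar q}g=\OO(n^{-1})$, and
Theorem~\ref{shape} gives $\log(\bar p/\bar q)=\kappa+g+\OO(n^{-1/2})$
on~$\U$. Jensen's inequality, applied once under each distribution, shows that
\[
 \E_{\bar q}\log\frac{\bar p}{\bar q}\;\le\;0\;\le\;
 \E_{\bar p}\log\frac{\bar p}{\bar q}.
\]
Each of these two expectations equals $\kappa+\OO(n^{-1/2})$, and the theorem
follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH}
A.~Barvinok and J.~A.~Hartigan,
The number of graphs and a random graph with a given degree sequence,
\emph{Random Structures Algorithms} \textbf{42} (2013) 301--348.

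\bibitem{CGM}
E.~R.~Canfield, C.~Greenhill and B.~D.~McKay,
Asymptotic enumeration of dense 0-1 matrices with specified line sums,
\emph{J. Combin. Theory Ser.~A} \textbf{115} (2008) 32--66.
arXiv:math/0606496.

\bibitem{CM}
E.~R.~Canfield and B.~D.~McKay,
Asymptotic enumeration of dense 0-1 matrices with equal row sums and equal
column sums, \emph{Electron. J. Combin.} \textbf{12} (2005) \#R29.

\bibitem{Chatterjee}
S.~Chatterjee,
Stein's method for concentration inequalities,
\emph{Probab. Theory Related Fields} \textbf{138} (2007) 305--321.

\bibitem{CookDisc}
N.~A.~Cook,
Discrepancy properties for random regular digraphs,
\emph{Random Structures Algorithms} \textbf{50} (2017) 23--58.

\bibitem{CookSing}
N.~A.~Cook,
On the singularity of adjacency matrices for random regular digraphs,
\emph{Probab. Theory Related Fields} \textbf{167} (2017) 143--200.

\bibitem{FQW}
W.~Fu, Q.~Qin and G.~Wang,
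Spectral gap for the binary fixed-margin swap chain,
preprint (2026). arXiv:2606.22636.

\bibitem{GMW}
C.~Greenhill, B.~D.~McKay and X.~Wang,
Asymptotic enumeration of sparse 0-1 matrices with irregular row and column
sums, \emph{J. Combin. Theory Ser.~A} \textbf{113} (2006) 291--324.

\bibitem{Hoeffding}
W.~Hoeffding,
Probability inequalities for sums of bounded random variables,
\emph{J. Amer. Statist. Assoc.} \textbf{58} (1963) 13--30.

\bibitem{IMMPTZ}
M.~Isaev, T.~Makai, B.~D.~McKay, P.~Pra{\l}at, J.~Tan and M.~Zhukovskii,
Canonical labelling of random regular graphs,
preprint (2026). arXiv:2602.17567.

\bibitem{IM}
M.~Isaev and B.~D.~McKay,
Complex martingales and asymptotic enumeration,
\emph{Random Structures Algorithms} \textbf{52} (2018) 617--661.

\bibitem{LW1}
A.~Liebenau and N.~Wormald,
Asymptotic enumeration of graphs by degree sequence, and the degree sequence
of a random graph, \emph{J. Eur. Math. Soc.} \textbf{26} (2024) 1--40.

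\bibitem{LW2}
A.~Liebenau and N.~Wormald,
Asymptotic enumeration of digraphs and bipartite graphs by degree sequence,
\emph{Random Structures Algorithms} \textbf{62} (2023) 259--286.

\bibitem{Strona}
G.~Strona, D.~Nappo, F.~Boccacci, S.~Fattorini and J.~San-Miguel-Ayanz,
A fast and unbiased procedure to randomize ecological binary matrices with
fixed row and column totals, \emph{Nature Commun.} \textbf{5} (2014) 4114.

\bibitem{Verhelst}
N.~D.~Verhelst,
An efficient MCMC algorithm to sample binary matrices with fixed marginals,
\emph{Psychometrika} \textbf{73} (2008) 705--728.

\end{thebibliography}

\end{document}
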